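# A short proof that tough graphs have polynomially long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 14-tough graph on $n\ge3$ vertices has a cycle of length at least $n^{1/10}$. This implies the bound $\Omega(n^{9/176})$ of Segal and Verstraete. Their repeated merging of cycles is replaced by one extremal choice of a bridgeless subgraph of maximum degree at most three.

## 1. Introduction

Graphs are finite and simple, and *disjoint* means vertex-disjoint. We write $e(G)$ and $c(G)$ for the numbers of edges and components of $G$. A graph $G$ is *$t$-tough* if
$$c(G-S)\le\max\{1,|S|/t\}\qquad\text{for every }S\subseteq V(G).$$
Chvátal [3] conjectured that there is a constant $t$ such that every $t$-tough graph on at least three vertices is Hamiltonian.

**Previous results.** Shan [10] and Segal and Verstraete [8] proved that, for fixed $t>0$, every 2-connected $t$-tough graph on $n$ vertices has a cycle of length $\Omega(\log n)$. Christoph, Hunter and Sudakov [2] obtained an almost spanning cycle when the toughness is polylogarithmic in $n$.

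For constant toughness, the only polynomial bound we know of is due to Segal and Verstraete [9]. Their main theorem states that, for $t>14$, every $t$-tough graph has a cycle of length $\Omega(n^{9/176})$. They improve the exponent to $9/131$ for $t\ge266/5$. Ma and Zhao [4] adapted their method to find cycles of linear length under a different hypothesis, which also takes the sizes of the components of $G-S$ into account.

**What is new.** We give a much shorter proof of a stronger statement.

> **Theorem 1.** Every 14-tough graph on $n\ge3$ vertices has a cycle of length at least $n^{1/10}$.

Since $1/10>9/131>9/176$, this implies both results of [9] throughout their stated ranges. (The calculation in [9] gives the exponent $9/176$ at $t=15$, and smaller exponents as $t$ approaches 14.)

The proof in [9] starts from the 2-factor theorem for tough graphs and lengthens the cycles in preliminary rounds using Menger's theorem. It then joins the cycles by paths, using Mader's theorem, the Mader matroid and Rado's theorem. In each round it turns the resulting graph back into disjoint cycles, by theta replacement or by cactus smoothing, and it balances these alternatives with numerical inequalities.

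Our main idea is not to return to disjoint cycles at all. We allow vertices of degree three and charge a price for each of them and for each component. We then take a subgraph that maximizes its number of edges minus these charges. Three local modifications give all the information we need about it, and optimizing the price replaces the iteration. Of the ingredients just listed, only Mader's theorem remains.

**Credit.** Combining Mader's theorem with toughness, and discarding the shortest arc between attachment points on a cycle, are ideas from [9]. Extremal subgraphs with all degrees two or three go back to Simonovits [11], and we take the name *frame* from Bruhn, Heinlein and Joos [1]. A maximal family of disjoint long cycles is also the starting point in [4].

## 2. Two classical tools

An *ear* of a graph $B$ is a path with two distinct ends in $B$ and with no edge or inner vertex in $B$.

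**Ear decomposition** (Whitney [12]). *Every 2-connected graph can be built from a cycle by successively adding ears.*

Let $\mathcal T$ be a family of disjoint vertex sets in a graph $F$. A *$\mathcal T$-path* has its ends in two different members of $\mathcal T$ and has no inner vertex in any member.

**Mader's theorem, weak form** ([5]; see [6, 7]). *If the maximum number of disjoint $\mathcal T$-paths is $\nu$, then some set $X$ of at most $2\nu$ vertices meets every $\mathcal T$-path. Hence no component of $F-X$ meets two members of $\mathcal T$.*

This form, also used in [9], is immediate from Mader's min–max formula. The formula provides disjoint sets $U,W_1,\dots,W_r$ with $\nu=|U|+\sum_i\lfloor |W_i|/2\rfloor$ such that every $\mathcal T$-path meets $U$ or has two vertices in some $W_i$. Let $X$ consist of $U$ and all but one vertex of each nonempty $W_i$.

## 3. Optimal frames

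A *frame* in a graph $G$ is a subgraph $H$, possibly empty, in which every vertex has degree 2 or 3 and every edge lies on a cycle. Its vertices of degree 3 are its *branch vertices*. Put
$$b(H)=e(H)-|V(H)|,$$
so that $H$ has exactly $2b(H)$ branch vertices.

Every component $B$ of a frame is 2-connected, because a cut vertex of degree at most 3 is incident with a bridge. Thus $B$ is built from a cycle by adding $b(B)$ ears.

For a real number $\lambda>0$, define the *cost* and the *value* of a frame by
$$w(H)=3c(H)+2b(H),\qquad v_\lambda(H)=e(H)-\lambda\,w(H).$$
Both are additive over components. A frame is *$\lambda$-optimal* if its value is maximum among all frames in $G$.

Throughout this section, $H$ is a nonempty $\lambda$-optimal frame.

**Lemma 2.** *Every component $B$ of $H$ satisfies*
$$e(B)\ge3\lambda\,(b(B)+1),\qquad\text{or equivalently}\qquad v_\lambda(B)\ge\lambda\, b(B).$$
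*In particular, $G$ has a cycle of length at least $3\lambda$.*

*Proof.* Write $b=b(B)$. Deleting $B$ from $H$ leaves a frame, so $v_\lambda(B)\ge0$. This proves the inequality when $b=0$.

Suppose that $b\ge1$. The edges of $B$ are partitioned into $3b$ *threads*, that is, paths between branch vertices whose inner vertices have degree 2. Call two edges *equivalent* if they lie on exactly the same cycles of $B$. Each equivalence class is a union of threads.

*(a) There are at least $2b+1$ classes.*

Follow an ear decomposition of $B$. The initial cycle has one class. When an ear $P$ is added, inequivalent old edges remain inequivalent. The edges of $P$ lie on no old cycle, so they form a new class. An end of $P$ previously had degree 2, so its two old edges were equivalent. They no longer are, because a cycle through $P$ contains exactly one of them. Each ear therefore adds at least two classes.

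*(b) A class $A$ consisting of $k$ threads has at least $(3-k)\lambda$ edges.*

Obtain $B'$ from $B$ by deleting the edges and inner vertices of these threads. We first check that $B'$ is a frame.

Fix $a\in A$, and suppose that an edge $g$ of $B'$ lies on no cycle of $B'$. Then every cycle of $B$ through $g$ contains an edge of $A$, and hence contains $a$. So $g$ is a bridge of $B-a$. As $B$ has no bridge, $\{a,g\}$ is an edge cut of $B$. Every cycle therefore contains both or neither of $a$ and $g$, which contradicts $g\notin A$. Thus every edge of $B'$ lies on a cycle of $B'$. Also, $A$ is contained in a cycle, so every branch vertex keeps an edge and $B'$ has no isolated vertex. Hence $B'$ is a frame.

Each thread has one more edge than it has inner vertices, so $b(B')=b-k$. Deleting the first thread leaves $B$ connected, and each further deletion adds at most one component, so $c(B')\le k$. Replacing $B$ by $B'$ therefore lowers the cost by at least $2k-3(k-1)=3-k$, and it loses $|A|$ edges. The optimality of $H$ gives (b).

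Summing (b) over all classes and using (a), we get
$$e(B)\ge\lambda\bigl(3(2b+1)-3b\bigr)=3\lambda(b+1).$$

For the last assertion, take any component $B$. Its initial cycle or one of its $b(B)$ ears has at least $3\lambda$ edges, and every ear lies on a cycle. ∎

Call a component $B$ of $H$ *short* if $v_\lambda(B)<\lambda$. By Lemma 2, a short component is a cycle whose length is at least $3\lambda$ and less than $4\lambda$.

A *link* is a path in $G$ that joins a short component to another component of $H$, has no inner vertex in $H$, and does not end at a branch vertex.

**Lemma 3.** *Every family of disjoint links has at most $3(c(H)-1)$ members.*

*Proof.* Form a multigraph $Q$ whose vertices are the components of $H$, with one edge for each link in the family.

Suppose that $Q$ has a cycle of length $k\ge3$, and add the corresponding $k$ links to $H$. All degrees remain 2 or 3. The links lie on a common cycle, obtained by joining their ends inside each of the $k$ components. So the result is a frame. It has more edges than $H$, and the cost changes by $2k-3(k-1)=3-k\le0$. This contradicts optimality.

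Suppose next that $Q$ has four parallel edges. The corresponding links join a short cycle $C$ to another component $B$. Their ends divide $C$ into four arcs, one of which has fewer than $\lambda$ edges. Delete the edges and inner vertices of that arc, and add the two links at its ends. These links and the rest of $C$ form an ear of $B$, so the result is a frame. The cost changes by $-3+2=-1$, and fewer than $\lambda$ edges are lost. This again contradicts optimality.

Thus the simple graph underlying $Q$ is a forest, and every edge has multiplicity at most three. ∎

We now use toughness to bound the cost of $H$ in terms of its value.

**Lemma 4.** *If $G$ is 14-tough and $\lambda>4$, then*
$$(\lambda-4)\,(w(H)-3)\le 8\,v_\lambda(H).$$

*Proof.* Write $c,b,w,v$ for $c(H),b(H),w(H),v_\lambda(H)$. By Lemma 2,
$$b\le v/\lambda. \tag{1}$$
Every component has nonnegative value, and those that are not short have value at least $\lambda$. So at least $c-v/\lambda$ components are short.

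Let $D$ be the set of the $2b$ branch vertices. Let $\mathcal T$ consist of the vertex sets of the short components, together with one further set containing all remaining vertices of $H-D$, if there are any. Every $\mathcal T$-path in $G-D$ is a link. By Lemma 3 and Mader's theorem, there is a set $X$ with $|X|\le6(c-1)$ such that no component of $G-D-X$ meets two short components.

At most $|X|/(3\lambda)$ short components lie entirely in $X$. The others have vertices in pairwise different components of $G-D-X$, and toughness bounds the number of these by $1+(|X|+2b)/14$. Hence
$$c-\frac v\lambda\;\le\;\frac{6(c-1)}{3\lambda}+1+\frac{6(c-1)+2b}{14}.$$
Multiplying by $7\lambda$ and using (1) gives $(4\lambda-14)(c-1)\le8v$. As $c\ge1$, it follows that
$$(\lambda-4)(c-1)\le2v. \tag{2}$$
Since $w-3=3(c-1)+2b$, inequalities (1) and (2) give $(\lambda-4)(w-3)\le6v+2v$. ∎

## 4. Proof of Theorem 1

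Let $G$ be a 14-tough graph on $n\ge3$ vertices. We may assume that $G$ is not complete. A largest independent set $I$ then has at least two vertices, so toughness gives $14|I|\le n-|I|$. Thus $|I|\le n/15$.

**A first frame.** Let $H_0$ be the union of a maximal family of disjoint cycles of length at least 15. A graph of minimum degree at least 14 contains such a cycle: join an end of a longest path to its farthest neighbour along the path. So every nonempty subgraph of $G-V(H_0)$ has a vertex of degree at most 13. Hence $G-V(H_0)$ is 14-colourable and has at most $14n/15$ vertices.

It follows that $e(H_0)=|V(H_0)|\ge n/15$. Since $c(H_0)\le e(H_0)/15$,
$$v_{14/3}(H_0)=e(H_0)-14\,c(H_0)\ge\frac{e(H_0)}{15}\ge\frac n{225}. \tag{3}$$

**The extremal choice.** Choose a frame $H$ and a real number $\lambda\ge4$ that together maximize
$$\Phi=(\lambda-4)^9\,\bigl(e(H)-\lambda\,w(H)\bigr).$$
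The maximum exists: there are finitely many frames, and for each nonempty frame the expression is continuous in $\lambda$ and tends to $-\infty$ as $\lambda\to\infty$. By (3),
$$\Phi\ge\Bigl(\frac23\Bigr)^9\frac n{225}>0. \tag{4}$$
So $\lambda>4$, and $H$ is a nonempty $\lambda$-optimal frame.

Write $w=w(H)$ and $v=v_\lambda(H)$. With $H$ fixed, the derivative of $\Phi$ with respect to $\lambda$ vanishes at the maximum. This gives
$$9v=(\lambda-4)\,w.$$
Lemma 4 now reads $w-3\le 8w/9$. Hence $w\le27$, and so $v\le3(\lambda-4)$.

Let $L$ be the length of a longest cycle of $G$. By Lemma 2, $\lambda\le L/3$. Therefore
$$\Phi=(\lambda-4)^9\,v\le3\lambda^{10}\le\frac{L^{10}}{3^9}.$$
Comparing this with (4) gives $L^{10}\ge 512\,n/225>n$. ∎

## References

1. H. Bruhn, M. Heinlein and F. Joos, *Frames, A-paths and the Erdős–Pósa property*, arXiv:1707.02918 (2017).
2. M. Christoph, Z. Hunter and B. Sudakov, *Thinning and sprinkling: from robust sampling to almost Hamiltonicity*, arXiv:2609.30165 (2026).
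3. V. Chvátal, *Tough graphs and hamiltonian circuits*, Discrete Math. 5 (1973), 215–228.
4. J. Ma and Z. Zhao, *Linear circumference in vertex-transitive graphs*, arXiv:2610.02053 (2026).
5. W. Mader, *Über die Maximalzahl kreuzungsfreier H-Wege*, Arch. Math. 31 (1978), 387–402.
6. A. Schrijver, *A short proof of Mader's $\mathcal S$-paths theorem*, J. Combin. Theory Ser. B 82 (2001), 319–321.
7. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
8. L. Segal and J. Verstraete, *Logarithmic circumference in tough graphs*, arXiv:2609.16083 (2026).
9. L. Segal and J. Verstraete, *Polynomial length cycles in tough graphs*, arXiv:2609.16398 (2026).
10. S. Shan, *Long cycles in 2-connected tough graphs*, arXiv:2609.12135 (2026).
11. M. Simonovits, *A new proof and generalizations of a theorem of Erdős and Pósa on graphs without k+1 independent circuits*, Acta Math. Acad. Sci. Hungar. 18 (1967), 191–206.
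12. H. Whitney, *Non-separable and planar graphs*, Trans. Amer. Math. Soc. 34 (1932), 339–362.
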